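\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mtheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NCap}{Cap}
\DeclareMathOperator{\BCap}{BCap}
\DeclareMathOperator{\BS}{BScap}
\DeclareMathOperator{\tr}{tr}

\title[Isoperimetry for the snake and branching capacities]
{A sharp quantitative isoperimetric inequality for the Brownian snake capacity and the branching capacity}
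\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching Capacity, Brownian Snake, Large Solutions, Isocapacitary Inequalities, Stability}
\subjclass[2020]{60J80, 60J45, 35J61, 49Q10}

\begin{document}

\begin{abstract}
We show that, in dimension at least five, balls minimize the Brownian snake capacity among compact sets of given volume, and that the deficit controls the square of the Fraenkel asymmetry. The exponent two is optimal. Both inequalities follow from a comparison with the Newtonian capacity whose exponents do not depend on the dimension. We also find the asymptotically sharp constant and the limit shape in the isoperimetric problem for the branching capacity on $\Z^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical isocapacitary inequality, see \cite{PS}, says that balls have the least Newtonian capacity among sets of given volume. In probabilistic terms, the ball is the hardest target for a Brownian motion coming from far away. The sharp quantitative version of this inequality has been proved in \cite{DMM}.

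A nonlinear potential theory appears when the single particle is replaced by a critical branching population, in dimension $d\ge5$. In \cite{Zhu} Zhu introduces the \emph{branching capacity} of a finite set $K\subset\Z^d$,
\begin{equation}\label{eq:defbcap}
\BCap(K):=\lim_{|x|\to\infty}
\frac{\mathbb P_x(\text{the branching random walk visits }K)}{g(x)},
\end{equation}
where $g$ is the Green function of the underlying random walk. Its continuous counterpart is the \emph{Brownian snake capacity} of a compact set $K\subset\R^d$, defined in \cite{BDH} as
\begin{equation}\label{eq:defbscap}
\BS(K):=\lim_{|x|\to\infty}|x|^{d-2}\,
\mathbb N_x(\text{the Brownian snake visits }K),
\end{equation}
where $\mathbb N_x$ is the excursion measure of the snake \cite{LG}. In the same paper $\BS$ is identified as the scaling limit of $\BCap$.

The isoperimetric problem for these capacities is understood up to multiplicative constants. By the estimates of \cite{DLG}, $\BS$ is comparable with the Riesz capacity of the kernel $|x|^{4-d}$, see \cite[Proposition 1.3]{BDH}. In \cite{ASS} the authors obtain the discrete analogue of this comparison and prove that
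\begin{equation}\label{eq:ASS}
\BCap(K)\ge c\,(\#K)^{1-\frac4d},
\end{equation}
so that balls have minimal branching capacity up to a constant factor. These results leave open which sets are optimal and what the best constant is. To the best of our knowledge neither question has been answered, in $\R^d$ or in $\Z^d$. We answer both of them, exactly in $\R^d$ and asymptotically in $\Z^d$, and we prove the corresponding stability estimates.

It is convenient to measure a compact set $K$ by three radii. We let $r_v(K)$, $r_c(K)$ and $r_b(K)$ be the radii of the balls having, respectively, the same volume, the same Newtonian capacity and the same Brownian snake capacity as $K$. We write $\cA(K)$ for the Fraenkel asymmetry and $\omega_d$ for the volume of the unit ball $B_1$. In the discrete setting we assume that the offspring law has mean $1$ and variance $\sigma^2\in(0,\infty)$, and that the step law is symmetric, has finite support generating $\Z^d$, and has covariance matrix $M$. For $K\subset\Z^d$ we put
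\[
\widehat K:=M^{-1/2}\Bigl(K+\bigl[-\tfrac12,\tfrac12\bigr]^d\Bigr).
\]

\begin{mtheorem}
Let $d\ge5$. There is $c_d>0$, depending only on $d$, with the following properties.
\begin{enumerate}
\item[(i)] Every compact set $K\subset\R^d$ of positive measure satisfies
\begin{equation}\label{eq:radii}
r_b(K)\ge r_c(K)^{\frac47}\,r_v(K)^{\frac37}
\end{equation}
and, if $B$ is a ball with $|B|=|K|$,
\begin{equation}\label{eq:main}
\BS(K)\ge\BS(B)\bigl(1+c_d\,\cA(K)^2\bigr).
\end{equation}
The exponent $2$ cannot be replaced by a smaller one.
\item[(ii)] Set
\[
\beta:=\frac{2d(d-2)}{\sigma^2}\,\omega_d^{4/d}\,(\det M)^{2/d}\,\BS(B_1).
\]
There is a sequence $\eps_N\to0$, depending on the offspring and step laws, such that every $K\subset\Z^d$ with $N$ points satisfies
\begin{equation}\label{eq:discrete}
\BCap(K)\ge\beta N^{1-\frac4d}\bigl(1+c_d\,\cA(\widehat K)^2-\eps_N\bigr).
\end{equation}
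Moreover
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}N^{\frac4d-1}\inf_{\#K=N}\BCap(K)=\beta .
\end{equation}
\end{enumerate}
\end{mtheorem}

By \eqref{eq:main}, every volume constrained minimizer of $\BS$ is a ball up to a Lebesgue null set. By (ii), any asymptotically optimal sequence $K_N\subset\Z^d$ satisfies $\cA(\widehat K_N)\to0$. Its limit shape is therefore the ellipsoid $M^{1/2}B_1$, which is a Euclidean ball for the simple random walk.

The capacity \eqref{eq:defbscap} is, up to normalization, the flux at infinity of the maximal solution of $\Delta v=v^2$ outside $K$. Solutions with boundary blow-up have been studied by symmetrization in bounded domains, see \cite{Pos,FGMP} and the survey \cite{Fer}, and our comparison of the volumes of the level sets adapts the method of Talenti \cite{Tal}. The main new ingredient is Proposition \ref{prop:key}, which bounds the \emph{Newtonian capacity} of the level sets in terms of the volume that they lose with respect to the radial case. It yields \eqref{eq:radii}, and \eqref{eq:main} then follows from \cite{DMM}. The idea of importing stability from a simpler functional through a sharp inequality was used in \cite{BDV} for the Faber--Krahn inequality. In the discrete problem we compare a set with a superlevel set of a regularization of its characteristic function and carry the asymmetry from one to the other, as is done with the extension in \cite{BCV} and \cite[Section 4]{CCLP}. All our estimates are uniform in the set, so we need no bound on its diameter and no compactness argument for minimizing sequences.

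Section \ref{sec:prelim} fixes the notation and lists the known results that we use. In Section \ref{sec:soft} we study the potential of the ball and introduce a regularized problem, which bounds both capacities from below. Section \ref{sec:level} contains the level set estimates, from which the Main Theorem is deduced in Section \ref{sec:proof}. Some comments and questions are gathered in Section \ref{sec:remarks}.

\section{Preliminary Results}\label{sec:prelim}

Throughout, $d\ge5$, $B_r$ is the closed ball of radius $r$ centred at the origin, and radial functions are identified with functions of $r=|x|$. We set
\[
\kappa_d:=d(d-2)\omega_d,\qquad G(x):=\kappa_d^{-1}|x|^{2-d},
\]
so that $-\Delta G=\delta_0$. If $|\nu(x)|\le C(1+|x|)^{4-2d}$, then $G*\nu$ is the only solution of $-\Delta z=\nu$ vanishing at infinity, and
\begin{equation}\label{eq:charge}
\lim_{|x|\to\infty}\frac{(G*\nu)(x)}{G(x)}=\int_{\R^d}\nu\,dy .
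\end{equation}
Indeed, dominated convergence applies on $\{|y|<|x|/2\}$, and the remaining region contributes $O(|x|^{4-d})$ to the quotient.

The Newtonian capacity of a compact set is
\[
\NCap(K):=\inf\Bigl\{\int_{\R^d}|\nabla\varphi|^2dx:\ \varphi\text{ Lipschitz with compact support},\ \varphi\ge1\text{ on }K\Bigr\}.
\]
Thus $\NCap(K)=\kappa_d\,r_c(K)^{d-2}$, while $|K|=\omega_d\,r_v(K)^d$. If $|K|>0$, the \emph{Fraenkel asymmetry} is
\[
\cA(K):=\inf\Bigl\{\frac{|K\triangle B|}{|K|}:\ B\text{ a ball},\ |B|=|K|\Bigr\}\in[0,2].
\]
If $A'\subset A$ have positive finite measure, then
\begin{equation}\label{eq:transfer}
\cA(A')\ge\cA(A)-2\,\frac{|A\setminus A'|}{|A|}.
\end{equation}
This holds because concentric balls $B'\subset B$ of volumes $|A'|$ and $|A|$ satisfy $|A\triangle B|\le|A'\triangle B'|+2|A\setminus A'|$.

\begin{theorem}[{\cite[Theorem 1.4]{DMM}}]\label{thm:DMM}
There is $c=c(d)>0$ such that every compact set $K$ of positive measure satisfies
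\[
r_c(K)^{d-2}\ge r_v(K)^{d-2}\bigl(1+c\,\cA(K)^2\bigr).
\]
\end{theorem}

In \cite{DMM} this is stated for open sets. The compact case follows by applying it to the open $\delta$-neighbourhood of $K$ and letting $\delta\to0$. Raising the inequality to the power $\frac{4(d-4)}{7(d-2)}$ and using $\cA\le2$, we find $c_d>0$ such that
\begin{equation}\label{eq:DMM}
\bigl(r_c(K)^{\frac47}r_v(K)^{\frac37}\bigr)^{d-4}\ge r_v(K)^{d-4}\bigl(1+c_d\,\cA(K)^2\bigr).
\end{equation}
This is the constant of the Main Theorem.

We need only the following facts on the Brownian snake, for which we refer to \cite{LG} and \cite[Theorem 1.2, Proposition 1.3 and Section 2.2]{BDH}. For compact $K$, the function $v_K(x):=4\,\mathbb N_x(\text{the snake visits }K)$ is the maximal nonnegative solution of
\[
\Delta v=v^2\qquad\text{in }\R^d\setminus K .
\]
The limit
\begin{equation}\label{eq:defC}
\cC(K):=\lim_{|x|\to\infty}\frac{v_K(x)}{G(x)}=4\kappa_d\,\BS(K)
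\end{equation}
exists and is finite. The set function $\cC$ is monotone, translation invariant, homogeneous of degree $d-4$, positive on balls, and continuous along decreasing sequences of compact sets. In particular $\cC(K)=\cC(B_1)\,r_b(K)^{d-4}$.

We also use the comparison principle. Let $z_1,z_2\ge0$ be continuous, let $-\Delta z_1+z_1^2\le-\Delta z_2+z_2^2$ in an open set, and let $\limsup(z_1-z_2)\le0$ at its boundary and at infinity. Then $z_1\le z_2$, since $z_1-z_2$ is subharmonic where it is positive.

In the discrete setting we apply the map $M^{-1/2}$ once and for all. The walk then lives on $\Lambda:=M^{-1/2}\Z^d$ and its steps have covariance equal to the identity. Finite sets $K$ are regarded as subsets of $\Lambda$, so that $\widehat K=K+Q$, where
\[
Q:=M^{-1/2}\bigl[-\tfrac12,\tfrac12\bigr]^d,\qquad q:=|Q|=(\det M)^{-1/2}.
\]
We denote by $P$ the transition operator of the walk. Its Green function satisfies $g-Pg=\chi_{\{0\}}$ and, by \cite[Theorem 4.3.1]{LL},
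\begin{equation}\label{eq:green}
g(x)=(2q+o(1))\,G(x)\qquad\text{as }|x|\to\infty .
\end{equation}
The branching random walk starts from one particle. Each particle has $k$ children with probability $p_k$, and each child is displaced from its parent by an independent step. For $s\in[0,1]$ let
\[
\Gamma(s):=1-\sum_{k\ge0}p_k(1-s)^k,\qquad\psi(s):=s-\Gamma(s).
\]
Both functions are nondecreasing. Since $\sum kp_k=1$ and $\sum k(k-1)p_k=\sigma^2$, there is $c_0>0$ with
\begin{equation}\label{eq:psi}
c_0s^2\le\psi(s)\le\frac{\sigma^2}2s^2,\qquad\lim_{s\to0}\frac{\psi(s)}{s^2}=\frac{\sigma^2}2 .
\end{equation}
To a cardinality $N$ we associate the length $L$ defined by $Nq=\omega_dL^d$. With this notation
\begin{equation}\label{eq:beta}
\beta N^{1-\frac4d}=\frac{\cC(B_1)}{2\sigma^2q}\,L^{d-4}.
\end{equation}

\section{The potential of the ball and the soft obstacle problem}\label{sec:soft}

Fix $R>0$ and let $U:=v_{B_R}$. By maximality $U$ is radial. It dominates the solution of the exterior Dirichlet problem with any constant boundary value, so $U(r)\to\infty$ as $r\downarrow R$.

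\begin{lemma}\label{lem:ball}
The function $U$ is positive and strictly decreasing on $(R,\infty)$, and
\begin{equation}\label{eq:flux}
\Phi(r):=-d\omega_dr^{d-1}U'(r)=\cC(B_R)+\int_{\{|x|>r\}}U^2dx .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $(U')^2\ge\frac23U^3$;
\item[(b)] $r^{d-1}|U'|\,U^{-3/2}$ is nondecreasing in $r$;
\item[(c)] $r|U'|\ge(d-2)U$;
\item[(d)] $U\asymp(r-R)^{-2}$ and $|U'|\asymp(r-R)^{-3}$ on $(R,2R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation gives $\Phi'=-d\omega_dr^{d-1}U^2=O(r^{3-d})$ at infinity. Hence $\Phi$ has a limit, which equals $\cC(B_R)$ by \eqref{eq:defC}. This proves \eqref{eq:flux}, and therefore $U'<0$ and $U>0$.

The function $(U')^2-\frac23U^3$ has derivative $-2(d-1)(U')^2/r$ and vanishes at infinity, which gives (a). For $W:=U^{-1/2}$ we get
\[
\Delta W=\tfrac34\,U^{-5/2}\bigl((U')^2-\tfrac23U^3\bigr)\ge0 .
\]
So $r^{d-1}W'=\frac12r^{d-1}|U'|U^{-3/2}$ is nondecreasing, which is (b). Since $\Phi$ decreases,
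\[
U(r)=\int_r^\infty\frac{\Phi(s)}{d\omega_ds^{d-1}}\,ds\le\frac{\Phi(r)}{\kappa_dr^{d-2}}=\frac{r|U'(r)|}{d-2},
\]
which is (c). Finally, $W(R+)=0$, $W'\ge1/\sqrt6$ by (a), and $W'$ is bounded on $(R,2R)$ by (b). As $U=W^{-2}$ and $|U'|=2W'W^{-3}$, (d) follows.
\end{proof}

Upper bounds for both capacities will be obtained by duality, in the spirit of \cite{BP}. The next lemma provides test functions which are asymptotically optimal for the ball. Quotients with denominator $\phi_j$ are set equal to zero where $\phi_j=0$.

\begin{lemma}\label{lem:test}
There are smooth radial functions $\phi_j\ge0$, $j\ge3$, such that $\{\phi_j=0\}=B_{1+1/j}$, $\phi_j=1$ outside $B_{2j}$, the quotient $|D^2\phi_j|^2/\phi_j$ is bounded, and
\[
\lim_{j\to\infty}\int_{\R^d}\frac{(\Delta\phi_j)^2}{4\phi_j}\,dx=\cC(B_1),\qquad
\sup_j\int_{\R^d}\frac{|D^2\phi_j|^2}{\phi_j}\,dx<\infty .
\]
\end{lemma}

\begin{proof}
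Take $R=1$. Differentiating the solutions $a^2U(ar)$ at $a=1$, we see that $Z:=-rU'-2U$ solves $\Delta Z=2UZ$. By Lemma \ref{lem:ball}(c),
\[
\tfrac{d-4}{d-2}\,r|U'|\le Z\le r|U'|.
\]
Thus $Z>0$. Near $r=1$ we have $Z\asymp(r-1)^{-3}$ and $Z'=-rU''-3U'=O((r-1)^{-4})$, while $Z\sim(d-4)\cC(B_1)G$ at infinity. By reduction of order,
\[
\phi(r):=c\,Z(r)\int_1^r\frac{ds}{s^{d-1}Z(s)^2}
\]
is another solution of $\Delta\phi=2U\phi$. It has a positive limit at infinity, and we choose $c>0$ so that this limit is $1$. Near $r=1$ the definition and the equation give
\[
\phi\asymp(r-1)^4,\qquad\phi'=O((r-1)^3),\qquad\phi''=O((r-1)^2).
\]
Hence $r^{d-1}\phi'(r)=\int_1^r2U\phi\,s^{d-1}ds$, and at infinity
\[
1-\phi=O(r^{4-d}),\qquad\phi'=O(r^{3-d}),\qquad\phi''=O(r^{2-d}).
\]
It follows that $|D^2\phi|^2/\phi$ is bounded and integrable on $\{|x|>1\}$. Since
\[
\frac{(\Delta\phi)^2}{4\phi}=U^2\phi=U\Delta\phi-\phi\Delta U,
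\]
the same estimates and \eqref{eq:flux} yield
\[
\int_{\{|x|>1\}}\frac{(\Delta\phi)^2}{4\phi}\,dx
=\Bigl[d\omega_dr^{d-1}(U\phi'-\phi U')\Bigr]_{1}^{\infty}=\cC(B_1).
\]

Let $\zeta$ be smooth and nondecreasing, with $\{\zeta=0\}=(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Set $\phi_j:=0$ on $B_1$ and
\[
\phi_j(r):=\zeta(j(r-1))^4\,\phi(r)+\zeta(r/j)\,(1-\phi(r))\qquad\text{for }r>1.
\]
Then $\phi_j=\phi$ for $1+2/j\le r\le j$. For $1/j<r-1<2/j$, writing $\zeta_j=\zeta(j(r-1))$, we have $|D^2\phi_j|\le C\zeta_j^2j^{-2}$ and $\phi_j\ge C^{-1}\zeta_j^4j^{-4}$. So this shell contributes $O(1/j)$ to both integrals. For $j<r<2j$ we have $|D^2\phi_j|\le Cj^{2-d}$ and $\phi_j\ge C^{-1}$, and the contribution is $O(j^{4-d})$.
\end{proof}

We now replace the infinite boundary value by a bounded source. Let $A$ be a compact set of positive measure and let $\lambda>0$. The \emph{soft obstacle problem} is
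\begin{equation}\label{eq:soft}
-\Delta u+u^2=\lambda\chi_A\quad\text{in }\R^d,\qquad0\le u\le\lambda\,G*\chi_A .
\end{equation}
The two bounds are a subsolution and a supersolution, so a solution exists, and it is unique by comparison. It belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$ and is positive by the strong maximum principle. Since $u=G*(\lambda\chi_A-u^2)$, the function $u$ is $C^1$ with bounded gradient, and \eqref{eq:charge} gives
\begin{equation}\label{eq:J}
J(A,\lambda):=\int_{\R^d}(\lambda\chi_A-u^2)\,dx=\lim_{|x|\to\infty}\frac{u(x)}{G(x)} .
\end{equation}
Outside $A$ we have $u\le v_A$ by maximality. Therefore
\begin{equation}\label{eq:JleC}
0\le J(A,\lambda)\le\cC(A).
\end{equation}

We close the section with the discrete counterpart of \eqref{eq:JleC}. What matters for us is that the error does not depend on the set.

\begin{proposition}\label{prop:discrete}
Fix $\lambda>0$. As $N\to\infty$, uniformly over the sets $K\subset\Lambda$ with $N$ points,
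\[
J(L^{-1}\widehat K,\lambda)\le\cC(B_1)\,\frac{\BCap(K)}{\beta N^{1-4/d}}+o(1).
\]
\end{proposition}

\begin{proof}
Given $a\in(0,1]$, mark each particle located in $K$ independently with probability $a$. Let $h_a(x)$ be the probability that the branching random walk started at $x$ has a marked particle. Conditioning on the first generation, we obtain $1-h_a=(1-a\chi_K)(1-\Gamma(Ph_a))$, that is,
\begin{equation}\label{eq:ea}
e_a:=h_a-Ph_a=a\chi_K\bigl(1-\Gamma(Ph_a)\bigr)-\psi(Ph_a).
\end{equation}
The expected number of marked particles is $a\,g*\chi_K$, and $Pg\le g$. Hence both $h_a$ and $Ph_a$ are bounded by $a\,g*\chi_K$. For fixed $K$ it follows that $e_a=O(|x|^{4-2d})$. Then $h_a=g*e_a$, because the difference is $P$-harmonic and vanishes at infinity. As in \eqref{eq:charge}, $h_a/g\to\sum_xe_a(x)$. Since $h_a\le h_1$,
\begin{equation}\label{eq:sum}
\sum_{x\in\Lambda}e_a(x)\le\sum_{x\in\Lambda}e_1(x)=\BCap(K).
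\end{equation}

Put $A:=L^{-1}\widehat K$, so that $|A|=\omega_d$. Choose $a:=\lambda/(2\sigma^2L^4)$, which is at most $1$ for large $N$. For $x,x'\in\Lambda$, $y\in L^{-1}(x+Q)$ and $y'\in L^{-1}(x'+Q)$ define
\[
V(y):=\sigma^2L^2Ph_a(x),\qquad\nu(y):=2\sigma^2L^4e_a(x),\qquad
G_L(y,y'):=\frac{L^{d-2}}{2q}\,Pg(x-x').
\]
The relations $Ph_a=Pg*e_a$ and $Ph_a\le a\,Pg*\chi_K$ become
\begin{equation}\label{eq:V}
V(y)=\int_{\R^d}G_L(y,y')\nu(y')\,dy',\qquad0\le V(y)\le\lambda\int_AG_L(y,y')\,dy'.
\end{equation}
By \eqref{eq:green} there is a bounded function $\varpi$, vanishing at infinity, such that
\[
|G_L(y,y')-G(y-y')|\le k_L(y-y'),\qquad k_L(y):=\varpi(L|y|)\,G(y).
\]

From now on, constants and $o(1)$ terms may depend on $\lambda$ but not on $K$. As $d\ge5$, we have $G\chi_{B_1}\in L^1$ and $G\chi_{B_1^c}\in L^2\cap L^\infty$. Young's inequality and $|A|=\omega_d$ bound $G*\chi_A$ in $L^2\cap L^\infty$. So $\|V\|_2+\|V\|_\infty\le C$ by \eqref{eq:V}. In particular $Ph_a\le CL^{-2}$, and \eqref{eq:ea} and \eqref{eq:psi} give
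\begin{equation}\label{eq:nu}
|\nu|\le\lambda\chi_A+V^2,\qquad\|\nu-(\lambda\chi_A-V^2)\|_1=o(1).
\end{equation}
Let $\tilde u:=G*\nu$. By \eqref{eq:V}, Young's inequality and dominated convergence,
\[
\|\tilde u-V\|_2\le\|k_L\chi_{B_1}\|_1\|\nu\|_2+\|k_L\chi_{B_1^c}\|_2\|\nu\|_1=o(1).
\]
Hence $\||\tilde u|\tilde u-V^2\|_1=o(1)$, and \eqref{eq:nu} shows that
\[
-\Delta\tilde u+|\tilde u|\tilde u=\lambda\chi_A+\xi,\qquad\|\xi\|_1=o(1).
\]

We compare $\tilde u$ with the solution $u$ of \eqref{eq:soft} by the $L^1$ contraction argument of \cite{BrSt}. Let $T_\eps$ be odd, nondecreasing and Lipschitz, equal to $0$ on $[0,\eps]$ and to $1$ on $[2\eps,\infty)$. Since $\tilde u-u$ vanishes at infinity, $T_\eps(\tilde u-u)$ has compact support. Testing the difference of the two equations with it and dropping the nonnegative gradient term, we get
\[
\int_{\R^d}\bigl(|\tilde u|\tilde u-u^2\bigr)\,T_\eps(\tilde u-u)\,dy\le\|\xi\|_1 .
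\]
By Fatou's lemma, $\||\tilde u|\tilde u-u^2\|_1\le\|\xi\|_1$. Thus $\|V^2-u^2\|_1=o(1)$, and
\[
J(A,\lambda)=\int_{\R^d}\nu\,dy+o(1)=2\sigma^2qL^{4-d}\sum_{x\in\Lambda}e_a(x)+o(1).
\]
The claim follows from \eqref{eq:sum} and \eqref{eq:beta}.
\end{proof}

\section{Estimates on the level sets of the soft potential}\label{sec:level}

In this section $u$ solves \eqref{eq:soft}, $J:=J(A,\lambda)$, and $R>0$ is any radius such that
\begin{equation}\label{eq:hyp}
J<\cC(B_R).
\end{equation}
We first bound the capacity of the superlevel sets of $u$ in terms of the flux through them. We then show that they have less volume than those of $U=v_{B_R}$. Finally we control the excess of flux by the missing volume.

For $t>0$ let $\rho(t)>R$ be the radius where $U=t$, and set
\begin{align*}
E_t&:=\{u\ge t\},&\mu(t)&:=|E_t|,&F(t)&:=J+\int_{\{u<t\}}u^2dx,\\
m(t)&:=|B_{\rho(t)}|,&\overline m(t)&:=\frac2{t^2}\int_0^ts\,m(s)\,ds,&F_0(t)&:=\Phi(\rho(t)).
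\end{align*}
The sets $E_t$ are compact, and $F$ is positive and nondecreasing. Since $m(s)=O(s^{-d/(d-2)})$ as $s\to0$, the mean $\overline m(t)$ is finite. Moreover $\overline m\ge m$, and
\begin{equation}\label{eq:limits}
\rho(t)\to R,\qquad\overline m(t)\to|B_R|\qquad\text{as }t\to\infty .
\end{equation}
The layer cake formula and \eqref{eq:flux} give
\begin{equation}\label{eq:cake}
\begin{split}
F(t)&=J+\int_0^t2s\,\mu(s)\,ds-t^2\mu(t),\\
F_0(t)&=\cC(B_R)+\int_0^t2s\,m(s)\,ds-t^2m(t).
\end{split}
\end{equation}

The capacity bound in the following lemma is obtained by the method of prescribed level surfaces of \cite{PS}. We use the convention $1/0=\infty$.

\begin{lemma}\label{lem:energy}
For $0<t'<t$ we have
\begin{gather}
\int_{\{t'<u<t\}}|\nabla u|^2dx\le(t-t')F(t),\label{eq:energy}\\
\lambda\,|A\setminus E_t|\le F(t),\label{eq:cheb}\\
\frac1{\NCap(E_t)}\ge\int_0^t\frac{ds}{F(s)}.\label{eq:capflux}
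\end{gather}
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be a bounded Borel function vanishing near $0$, and let $\Theta(s):=\int_0^s\eta$. Then $\Theta(u)$ is Lipschitz with compact support. Testing \eqref{eq:soft} with it and using Fubini's theorem and \eqref{eq:J}, we find
\begin{equation}\label{eq:tested}
\begin{split}
\int_{\R^d}\eta(u)|\nabla u|^2dx
&=\int_0^\infty\eta(s)\int_{E_s}(\lambda\chi_A-u^2)\,dx\,ds\\
&=\int_0^\infty\eta(s)\bigl(F(s)-\lambda|A\setminus E_s|\bigr)\,ds .
\end{split}
\end{equation}
The choice $\eta=\chi_{(t',t)}$ gives \eqref{eq:energy}. The left-hand side of \eqref{eq:tested} is nonnegative for every $\eta$, so \eqref{eq:cheb} holds for a.e.\ $t$. It then holds for all $t$, because both sides are left continuous.

Finally take $\eta=\chi_{(t',t)}/F$. The function $\Theta(u)/\Theta(t)$ equals $1$ on $E_t$. Applying \eqref{eq:tested} with $\eta^2$ in place of $\eta$, we obtain
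\[
\NCap(E_t)\le\frac1{\Theta(t)^2}\int_{t'}^t\frac{ds}{F(s)}=\frac1{\Theta(t)}.
\]
Letting $t'\to0$ proves \eqref{eq:capflux}.
\end{proof}

Next comes a comparison of Talenti type. Since the datum is the flux at infinity, the comparison is propagated from infinity towards the obstacle, and in this direction it is pointwise.

\begin{lemma}\label{lem:volume}
Under assumption \eqref{eq:hyp}, $\mu(t)\le m(t)$ for every $t>0$.
\end{lemma}

\begin{proof}
Let $u^*$ be the symmetric decreasing rearrangement of $u$. It is positive and Lipschitz, and it vanishes at infinity. Take $0<r<r'$, and put $t=u^*(r)$ and $t'=u^*(r')$. The P\'olya--Szeg\H o inequality for $\min\{(u-t')^+,t-t'\}$ and \eqref{eq:energy} give
\[
\int_{\{r<|x|<r'\}}|\nabla u^*|^2dx\le(t-t')F(t)
\le\bigl(u^*(r)-u^*(r')\bigr)\Bigl(J+\int_{\{|x|>r\}}(u^*)^2dx\Bigr).
\]
We divide by $r'-r$ and let $r'\downarrow r$. For a.e.\ $r$ we get
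\[
-d\omega_dr^{d-1}(u^*)'(r)\le J+\int_{\{|x|>r\}}(u^*)^2dx ,
\]
the inequality being trivial where $(u^*)'=0$. Subtracting \eqref{eq:flux}, we see that $z:=U-u^*$ satisfies
\begin{equation}\label{eq:z}
-d\omega_dr^{d-1}z'(r)\ge\cC(B_R)-J+\int_{\{|x|>r\}}(U+u^*)\,z\,dx
\qquad\text{for a.e. }r>R .
\end{equation}
By \eqref{eq:hyp} the right-hand side is positive for large $r$. Since $z\to0$, also $z>0$ for large $r$. Let $(r_0,\infty)$ be the largest half-line in $(R,\infty)$ on which $z>0$. By \eqref{eq:z}, $z$ decreases on it. If $r_0>R$, then $z(r_0)>0$, which contradicts maximality. Hence $u^*<U$ on $(R,\infty)$. In particular $u^*(\rho(t))<t$, and the claim follows.
\end{proof}

We can now prove the central estimate of the paper.

\begin{proposition}\label{prop:key}
For every $R>0$ there are finite functions $C_R(t)$ and $\delta_R(t)$, depending only on $d$ and $R$, with $\delta_R(t)\to0$ as $t\to\infty$, for which the following holds. If \eqref{eq:hyp} is satisfied and $t>0$, then
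\begin{equation}\label{eq:key1}
|A\setminus E_t|\le\frac{C_R(t)}\lambda ,
\end{equation}
and every compact set $K\subset E_t$ of positive measure satisfies
\begin{equation}\label{eq:key2}
r_c(K)^{2-d}\ge\bigl(r_v(K)^{\frac34}R^{-\frac74}\bigr)^{d-2}-\delta_R(t).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:cheb}, \eqref{eq:cake} and Lemma \ref{lem:volume}, estimate \eqref{eq:key1} holds with $C_R(t):=\cC(B_R)+t^2\overline m(t)$.

To prove \eqref{eq:key2}, let $\Pi:=d\omega_dR^{d-1}$ be the perimeter of $B_R$. We have
\[
\frac{s^3}{F_0(s)^2}=\bigl(d\omega_dr^{d-1}|U'|\,U^{-3/2}\bigr)^{-2}\Big|_{r=\rho(s)} .
\]
By Lemma \ref{lem:ball}(a) and (b), this quantity is at most $3/(2\Pi^2)$ and is nondecreasing in $s$. Define
\[
k(s):=\int_s^\infty\frac{dy}{F_0(y)^2},\qquad
w(s):=s^2k(s)=\int_1^\infty\frac{(sy)^3}{F_0(sy)^2}\,\frac{dy}{y^3}.
\]
It follows that
\begin{equation}\label{eq:w}
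w'\ge0,\qquad w\le\frac3{4\Pi^2}.
\end{equation}

Let $\gamma:=m-\mu$ be the missing volume. By Lemma \ref{lem:volume}, $0\le\gamma\le m$. By \eqref{eq:cake} and \eqref{eq:hyp},
\[
F(s)-F_0(s)\le s^2\gamma(s)-\int_0^s2y\,\gamma(y)\,dy .
\]
We combine this with the convexity inequality $1/F_0-1/F\le(F-F_0)/F_0^2$ and Fubini's theorem, and obtain
\begin{align*}
\int_0^t\Bigl(\frac1{F_0}-\frac1F\Bigr)ds
&\le\int_0^t\gamma(s)\Bigl(\frac{s^2}{F_0(s)^2}-2s\bigl(k(s)-k(t)\bigr)\Bigr)ds\\
&=-\int_0^t\gamma(s)\,w'(s)\,ds+w(t)\,\frac2{t^2}\int_0^ts\,\gamma(s)\,ds\\
&\le\frac3{4\Pi^2}\bigl(\overline m(t)-\mu(t)\bigr).
\end{align*}
The last step uses \eqref{eq:w} and $0\le\gamma(s)\le m(s)-\mu(t)$ for $s\le t$. On the other hand, the substitution $s=U(r)$ gives
\[
\int_0^t\frac{ds}{F_0(s)}=\int_{\rho(t)}^\infty\frac{dr}{d\omega_dr^{d-1}}=\frac{\rho(t)^{2-d}}{\kappa_d}.
\]
Since $\NCap(K)\le\NCap(E_t)$ and $|K|\le\mu(t)$, inequality \eqref{eq:capflux} now yields
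\[
r_c(K)^{2-d}\ge\rho(t)^{2-d}-\frac{3\kappa_d}{4\Pi^2}\bigl(\overline m(t)-|K|\bigr).
\]
Set
\[
\delta_R(t):=R^{2-d}-\rho(t)^{2-d}+\frac{3\kappa_d}{4\Pi^2}\bigl(\overline m(t)-|B_R|\bigr),
\]
which tends to zero by \eqref{eq:limits}. As $\kappa_d|B_R|/\Pi^2=\frac{d-2}dR^{2-d}$, the previous inequality reads
\[
r_c(K)^{2-d}\ge R^{2-d}\bigl(1-\vartheta(1-X)\bigr)-\delta_R(t),\qquad
\vartheta:=\frac{3(d-2)}{4d},\quad X:=\frac{r_v(K)^d}{R^d}.
\]
Because $0<\vartheta<1$, we have $1-\vartheta(1-X)\ge X^\vartheta$ for all $X>0$. This is \eqref{eq:key2}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

In both parts, the lower bounds come from Proposition \ref{prop:key} and their sharpness from Lemma \ref{lem:test}.

\begin{proof}[Proof of part \emph{(i)}]
Fix $R>r_b(K)$. By continuity of $\cC$ from above, there is $\delta>0$ such that the closed $\delta$-neighbourhood $A$ of $K$ satisfies $\cC(A)<\cC(B_R)$. By \eqref{eq:JleC}, assumption \eqref{eq:hyp} then holds for every $\lambda$.

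Given $t>0$, choose $\lambda:=2dt\delta^{-2}+t^2$. For $x\in K$, the function $y\mapsto t(1-|y-x|^2/\delta^2)$ is a subsolution of the equation in \eqref{eq:soft} on $x+B_\delta\subset A$, and it vanishes on the boundary of this ball. By comparison $u(x)\ge t$. Thus $K\subset E_t$, and \eqref{eq:key2} holds. Letting $t\to\infty$ we get
\[
r_c(K)\,r_v(K)^{\frac34}\le R^{\frac74}.
\]
Letting $R\downarrow r_b(K)$ proves \eqref{eq:radii}. Since $\BS(K)/\BS(B)=(r_b(K)/r_v(K))^{d-4}$, inequality \eqref{eq:main} follows from \eqref{eq:radii} and \eqref{eq:DMM}.

It remains to prove that the exponent is optimal. Let $\varphi\ge0$ be smooth, equal to $0$ near a compact set $K$ and to $1$ outside a bounded set. Applying \eqref{eq:charge} to $\nu=-\Delta(\varphi v_K)$ and integrating the term $\nabla\varphi\cdot\nabla v_K$ by parts, we find
\begin{equation}\label{eq:dual}
\cC(K)=\int_{\R^d}\bigl(v_K\Delta\varphi-v_K^2\varphi\bigr)\,dx
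\le\int_{\{\varphi>0\}}\frac{(\Delta\varphi)^2}{4\varphi}\,dx .
\end{equation}
Here we used that $\Delta\varphi=0$ a.e.\ on $\{\varphi=0\}$.

Let $S:=\operatorname{diag}(e^\eps,e^{-\eps},1,\dots,1)$ and $K_\eps:=S^{-1}B_1$. This ellipsoid has volume $\omega_d$ and, as is well known, $\cA(K_\eps)\asymp\eps$ as $\eps\downarrow0$. Write $S^2=aI+S_0$ with $\tr S_0=0$. Then $a=1+O(\eps^2)$ and $|S_0|=O(\eps)$. We use \eqref{eq:dual} with $\varphi(x)=\phi_j(Sx)$ and change variables:
\[
\cC(K_\eps)\le\int_{\R^d}\frac{\bigl(a\Delta\phi_j+\tr(S_0D^2\phi_j)\bigr)^2}{4\phi_j}\,dx .
\]
Since $\phi_j$ is radial and $S_0$ is traceless, $\tr(S_0D^2\phi_j)$ has zero mean on every sphere centred at the origin. So the mixed term integrates to zero. Letting $j\to\infty$ in Lemma \ref{lem:test}, we conclude that
\[
\cC(K_\eps)\le a^2\cC(B_1)+C|S_0|^2\le\cC(B_1)\bigl(1+C'\cA(K_\eps)^2\bigr).
\]
Hence \eqref{eq:main} fails for any exponent smaller than $2$, whatever the positive constant.
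\end{proof}

\begin{proof}[Proof of part \emph{(ii)}]
We start with \eqref{eq:discrete}. Suppose that it fails. Then there are sets $K_n\subset\Lambda$ with $N_n\to\infty$ points such that
\[
\frac{\BCap(K_n)}{\beta N_n^{1-4/d}}\to b,\qquad\cA(\widehat K_n)\to\alpha,\qquad b<1+c_d\alpha^2 .
\]
Choose $R$ with $b<R^{d-4}<1+c_d\alpha^2$, and let $A_n:=L_n^{-1}\widehat K_n$, so that $|A_n|=\omega_d$.

For each integer $i\ge1$ let $\lambda_i:=i\,C_R(i)$. By Proposition \ref{prop:discrete} there is $n_i\ge i$ such that $J(A_{n_i},\lambda_i)<\cC(B_R)$. Let $u_i$ be the corresponding solution of \eqref{eq:soft}, and consider the compact set
\[
A_i':=A_{n_i}\cap\{u_i\ge i\}.
\]
By \eqref{eq:key1}, $|A_{n_i}\setminus A_i'|\le1/i$. Hence $r_v(A_i')\to1$, and $\liminf\cA(A_i')\ge\alpha$ by \eqref{eq:transfer}. By \eqref{eq:key2}, $\limsup r_c(A_i')\le R^{7/4}$. Applying \eqref{eq:DMM} to $A_i'$ and letting $i\to\infty$, we get $R^{d-4}\ge1+c_d\alpha^2$. This contradicts the choice of $R$ and proves \eqref{eq:discrete}.

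To obtain \eqref{eq:limit} we need the matching upper bound. Let $\ell$ bound both the diameter of $Q$ and the length of the steps, and put $L':=L+\ell$. The cells $x+Q$ with $x\in\Lambda\cap B_{L'}$ cover $B_L$. So we can choose $K\subset\Lambda\cap B_{L'}$ with exactly $N$ points. Let $h:=h_1$ be its hitting probability. We claim the Keller--Osserman type bound
\begin{equation}\label{eq:KO}
h(x)\le H(x):=\min\bigl\{1,\ C_1(|x|-L')_+^{-2}\bigr\},
\end{equation}
with $C_1\ge4\ell^2$ independent of $N$.

At a point where $H(x)<1$ we have $|x|-L'>2\ell$. Taylor's formula and the symmetry of the steps give
\[
PH(x)-H(x)\le C_1C_2(|x|-L')^{-4},
\]
where $C_2$ depends only on $d$ and $\ell$. If $C_1\ge C_2/c_0$, then \eqref{eq:psi} yields $PH\le H+\psi(H)$ at $x$. This implies $\Gamma(PH)\le H$ at $x$. Indeed, this is clear if $PH\le H$, and otherwise $\Gamma(PH)=PH-\psi(PH)\le PH-\psi(H)\le H$. Therefore $H\ge\max\{\chi_K,\Gamma(PH)\}$ on all of $\Lambda$. The probabilities $h^{(n)}$ of hitting $K$ within $n$ generations satisfy $h^{(0)}=\chi_K$ and $h^{(n+1)}=\max\{\chi_K,\Gamma(Ph^{(n)})\}$. By induction $h^{(n)}\le H$, and \eqref{eq:KO} follows.

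Now fix $j$, put $\varphi(x):=\phi_j(x/L)$, and let $N\to\infty$. For large $N$, $\varphi$ vanishes on $K$. By \eqref{eq:KO}, $h=O(L^{-2})$ within distance $\ell$ of the support of $\varphi$. Since $1-\varphi$ has finite support and $P$ is symmetric, \eqref{eq:sum} and \eqref{eq:ea} give
\[
\BCap(K)=\sum_\Lambda(1-\varphi)(h-Ph)+\sum_\Lambda\varphi\,e_1
=\sum_\Lambda h\,(P\varphi-\varphi)-\sum_\Lambda\varphi\,\psi(Ph).
\]
Outside $K$ we have $h=\Gamma(Ph)\le Ph$. So, uniformly on the support of $\varphi$,
\[
\psi(Ph)\ge\psi(h)\ge(1-o(1))\,\frac{\sigma^2}2h^2 .
\]
Moreover $P\varphi(x)-\varphi(x)=\frac1{2L^2}\Delta\phi_j(x/L)+O(L^{-3})$, and the error is supported on $O(L^d)$ points at which $h=O(L^{-2})$. Maximizing over the value of $h$ at each point, we obtain
\begin{align*}
\BCap(K)&\le\frac{1+o(1)}{2\sigma^2L^4}\sum_{x\in\Lambda}\frac{(\Delta\phi_j)^2}{4\phi_j}\Bigl(\frac xL\Bigr)+O(L^{d-5})\\
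&=\frac{L^{d-4}}{2\sigma^2q}\Bigl(\int_{\R^d}\frac{(\Delta\phi_j)^2}{4\phi_j}\,dx+o(1)\Bigr).
\end{align*}
The Riemann sums converge because the integrand is bounded, compactly supported and continuous outside one sphere. We let $N\to\infty$ and then $j\to\infty$. By Lemma \ref{lem:test} and \eqref{eq:beta}, the upper limit in \eqref{eq:limit} is at most $\beta$. Together with \eqref{eq:discrete}, this proves \eqref{eq:limit}.
\end{proof}

\section{Further remarks and open problems}\label{sec:remarks}

The constant $\beta$ is determined by an ordinary differential equation, which can be solved when $d=6$. In that case $v_{B_1}(x)=24(|x|^2-1)^{-2}$ and $\BS(B_1)=6$, as observed in \cite{BDH}. For nearest neighbour steps in $\Z^6$ the Main Theorem gives
\[
\inf_{\#K=N}\BCap(K)=\Bigl(\frac{8\pi^2}{6^{2/3}\sigma^2}+o(1)\Bigr)N^{1/3}.
\]

Writing $g(x)\sim c_g|x|^{2-d}$ on $\Lambda$, our conversion factor from $\BS$ to $\BCap$ is $4/(\sigma^2c_g)$. This is twice the factor displayed in Theorem 1.4 of the arXiv version of \cite{BDH}, a theorem that we do not use. Our value agrees with the ratio between Kolmogorov's estimate $2/(\sigma^2n)$ for the probability of surviving $n$ generations and the mass $1/(2n)$ that $\mathbb N_x$ gives to excursions of height larger than $n$.

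Inequality \eqref{eq:radii} contains no unspecified constant and is an equality for balls. The constant $c_d$, instead, is inherited from \cite{DMM} and is not explicit. We do not claim that $4/7$ is the largest admissible weight of $r_c$ in \eqref{eq:radii}. In particular, we do not know whether $r_b\ge r_c$ always holds, that is, whether balls minimize the Brownian snake capacity at fixed Newtonian capacity in every dimension $d\ge5$.

Finally, our argument gives no rate for $\eps_N$. It would be interesting to find the second order term in \eqref{eq:limit}, under stronger moment assumptions on the offspring law, and the size of the fluctuations of optimal lattice sets around the limiting ellipsoid.

\end{document}
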